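\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.41cm]{geometry}
\usepackage{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{setup}[theo]{Set-up}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbE{\mathbb{E}}
\def\bbH{\mathbb{H}}
\def\bbM{\mathbb{M}}
\def\bbR{\mathbb{R}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\FFF{\mathfrak{F}}
\def\ZZZ{\mathfrak{Z}}
\def\frg{\mathfrak{g}}
\def\KK{\mathbf{K}}
\def\Alg{\mathbf{Alg}}
\def\Rep{\mathbf{Rep}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
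\def\calS{\mathcal{S}}
\def\dd{\mathrm{d}}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\sk{\vspace{1mm}}

\title{Centers of nets of algebras and\\ the reconstruction of gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every continuous homotopy algebraic quantum field theory on $(d+1)$-dimensional Minkowski spacetime is shown to have a center, i.e.\ a universal $\bbE_{d+2}$-algebra acting on it. This extends the higher Deligne conjecture to theories that are not topological. For an ordinary net of observables, the center fits into an exact triangle with the derived endomorphisms of the regular net representation and the deformation complex of the net. We deduce a reconstruction theorem of Doplicher-Roberts type for higher unipotent gauge groups and, for $2p+1\leq d$, a classification of all abelian $p$-form gauge theories with prescribed gauge invariant observables. Neither a Lagrangian, nor linearity, nor Haag duality is assumed. In particular, the Batalin-Vilkovisky net of Maxwell theory is recovered from its observables.
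\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A guiding principle of algebraic quantum field theory (AQFT) is that a theory is determined by its net of local observables \cite{HK}. For global gauge symmetries this principle is a theorem: Doplicher and Roberts recover the gauge group and the charged fields from the superselection sectors \cite{DR}. Local gauge symmetries are invisible to their construction. Roberts proposed to look for them in the higher cohomology of the net \cite{Rob76,Rob79}, and with Leyland he found the electric and magnetic charges in the second cohomology of the net of classical Maxwell fields \cite{LR}. To our knowledge, no reconstruction theorem based on higher net cohomology has been published.
\sk

Homotopy AQFT \cite{BSW19,BBS} provides a language in which such a theorem can be stated. Here a gauge theory is a net $\FFF$ of differential graded algebras, considered up to weak equivalence. Anastopoulos and Benini \cite{AB} developed the homotopy theory of the representations of such nets and studied the example of Maxwell $p$-forms. The degree zero cohomology $\AAA=H^0(\FFF)$ is the ordinary net of gauge invariant observables. In all the standard examples, however, $\FFF$ is obtained from an action functional through the Batalin-Vilkovisky formalism. The question addressed in this paper is whether $\FFF$, with its ghosts, can instead be recovered from $\AAA$ and its representations.
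\sk

The natural input is the complex $\Gamma(\AAA)$ of derived endomorphisms of $\AAA$ in the model category of net representations of \cite{AB}. We call its cohomology $\bbH^\bullet(\AAA)$ the net cohomology. A field strength defines a net cohomology class, and introducing a potential should amount to setting this class to zero. For this operation to yield a causal net of the right size, the class must be central in a homotopy coherent sense. Hence the first task is to construct the center of a net.
\sk

Our first result is that every continuous homotopy AQFT $\AAA$ on the double cones of $(d+1)$-dimensional Minkowski spacetime has a center $\ZZZ(\AAA)$. This is an algebra over the little cubes operad $\bbE_{d+2}$, and it is universal among those acting on $\AAA$ (Theorem \ref{th:center}). One may think of it as a topological theory in one dimension higher that has $\AAA$ on its boundary. Continuity only means that the observables of a double cone are exhausted by those of smaller ones. For an ordinary net we obtain an exact triangle
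\begin{equation}\label{eq:intro}
\ZZZ(\AAA)\longrightarrow\Gamma(\AAA)\longrightarrow\Der(\AAA)[-d],
\end{equation}
where $\Der(\AAA)$ is the deformation complex (Theorem \ref{th:triangle}). In particular, net cohomology in degrees below $d$ is automatically central.
\sk

Two reconstruction theorems follow. If $\bbH^0(\AAA)=\bbC$, the net $\AAA$ determines a higher unipotent gauge group, in general non-abelian, and a field net whose derived invariants are $\AAA$. This pair is universal among those whose ghosts have degrees $p$ with $2p+2\leq d$ (Theorem \ref{th:DR}). Furthermore, for $p\geq1$ and $2p+1\leq d$, {\it all} homotopy AQFTs with cohomology $\AAA\otimes\Sym(W[-p])$ are classified by linear maps $W\to\bbH^{p+1}(\AAA)$ (Theorem \ref{th:abelian}). The only constraint is the vanishing of the bracket of the center, and it arises only for $2p+1=d$. The case $p=1$ covers abelian gauge fields, interacting or not, in all spacetime dimensions $\geq4$.
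\vspace{2ex}

Let us relate this to earlier work. For topological theories, i.e.\ $\bbE_{d+1}$-algebras, the existence of the center is the higher Deligne conjecture, see \cite[Sec.\ 5.3]{HA} and \cite{GTZ}, and \eqref{eq:intro} is a conjecture of Kontsevich proven by Francis \cite{Fra}. We follow Lurie's strategy, and we use his formula for tensor products of free algebras as an input. What is new is the passage to nets that are not locally constant, which rests on a comparison between Lorentzian and Euclidean configuration spaces. The idea that a bulk theory is the center of its boundary appears in \cite{KWZ} for topological orders and in \cite{BY} for classical field theories. Benini, Carmona and Schenkel \cite{BCS} derive the $\bbE_{d+1}$-monoidal structure on the $C^\ast$-category of sectors of a Haag dual net from configuration spaces of spacelike separated points. Casini and Mag\'an \cite{CM} show that finite index higher-form symmetries are described by abelian groups, and Kapustin and Spodyneiko \cite{KS} study higher symmetries and anomalies of lattice systems. These works do not reconstruct a differential graded theory.
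\sk

Our results are algebraic: involutions, positivity and operator algebraic completions are not addressed, and neither are curved spacetimes. Theorem \ref{th:DR} concerns unipotent groups, so it complements \cite{DR} and does not contain it. We make no claim about the reconstruction of non-abelian Yang-Mills theory in four dimensions.
\vspace{2ex}

The paper is organized as follows. Section \ref{sec:center} introduces net cohomology, computes free nets in terms of configuration spaces, constructs the center and establishes \eqref{eq:intro}. Section \ref{sec:gauge} proves the two reconstruction theorems and applies them to Maxwell $p$-forms. Appendix \ref{app} contains the facts about $\bbE_m$-algebras that we use.

\section{\label{sec:center}The center of a net of algebras}
In this section we show that tensoring with a continuous net preserves colimits of $\bbE_m$-algebras. We check this for free nets by a geometric argument and pass to general nets by a resolution. The center is then provided by the adjoint functor theorem. Complexes are cochain complexes over $\bbC$, with $X[k]^n=X^{n+k}$. Limits, colimits and free objects are meant in the derived sense. A complex is said to {\it lie in} a range of degrees if its cohomology does. Auxiliary weight gradings are non-negative and do not affect signs.

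\subsection{\label{subsec:nets}Nets of algebras and their cohomology}
Let $\bbM=\bbR\times\bbR^d$, $d\geq1$, be Minkowski spacetime and $\pi:\bbM\to\bbR^d$ the spatial projection. Let $\KK$ be the directed poset of non-empty open double cones. Their closures are called compact double cones. We write $U\perp U'$ if the closures are spacelike separated, and $U\Subset V$ if $\overline U\subseteq V$.

\begin{defi}\label{def:net}
A {\it homotopy AQFT} is a functor $\AAA$ from $\KK$ to differential graded algebras such that the images of $\AAA(U)$ and $\AAA(U')$ in $\AAA(V)$ graded commute whenever $U,U'\subseteq V$ and $U\perp U'$. It is {\it ordinary} if it is concentrated in degree $0$. It is {\it continuous} if $\colim_{U\Subset V}\AAA(U)\to\AAA(V)$ is a quasi-isomorphism for all $V$. Its {\it net cohomology} $\bbH^\bullet(\AAA)$ is the cohomology of
\begin{equation}
\Gamma(\AAA)\coloneqq\holim_{U\in\KK}\AAA(U).
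\end{equation}
\end{defi}

Continuity holds for nets generated by fields smeared with compactly supported test functions. It can always be enforced by replacing $\AAA(V)$ with the above colimit. The change-of-net Quillen adjunction \cite[Sec.\ 2.2]{AB} along the unit $\bbC\to\AAA$ shows that
\begin{equation}
\bbH^n(\AAA)\cong\mathrm{Ext}^n_{\Rep(\AAA)}(\AAA,\AAA).
\end{equation}

\begin{ex}\label{ex:forms}
A {\it closed $n$-form field} in an ordinary AQFT is a natural family of linear maps $J:\Omega_{\mathrm c}^{d+1-n}(U)\to\AAA(U)$ that vanish on $\dd\Omega_{\mathrm c}^{d-n}(U)$. Equivalently, $J$ is a natural cochain map $\Omega^\bullet_{\mathrm c}[d+1]\to\AAA[n]$. Integration is a natural quasi-isomorphism $\Omega^\bullet_{\mathrm c}[d+1]\to\bbC$, so $J$ defines a class $[J]\in\bbH^n(\AAA)$.
\end{ex}

Our construction works for general targets, and also for prefactorization algebras. We treat all cases at once.

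\begin{setup}\label{setup}
$\calC$ is a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. We fix $\nu\in\{0,1\}$ and set $m\coloneqq d+\nu$ and $I\coloneqq(0,1)$.
\end{setup}

Define a topological operad $\calO$ with colors $\KK$ as follows. The space $\calO(U_1,\dots,U_r;V)$ is empty unless all $U_i\subseteq V$. In that case it consists of the $r$-tuples of little cubes $I^\nu\to I^\nu$ such that the $i$-th and $j$-th have disjoint images whenever $i\neq j$ and $U_i\not\perp U_j$. For $\nu=0$ this is the prefactorization operad. For $\nu=1$ the components of these spaces are convex. They correspond to the orderings of the inputs, modulo exchanging adjacent spacelike separated ones. Hence $\calO$ is weakly equivalent to the AQFT operad of \cite{BSW21}. By rectification \cite{Hin}, $\calO$-algebras in the derived $\infty$-category of $\bbC$ are then the same as homotopy AQFTs, with the weak equivalences inverted. Continuity and $\Gamma$ make sense for any $\calC$ and $\nu$.
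\sk

Let $\calE$ be the operad with the same colors whose operations are tuples of embeddings $\pi U_i\times I^\nu\to\pi V\times I^\nu$ with disjoint images. Each embedding is required to be the product of a map $\xi\mapsto\lambda\xi+b$, $\lambda>0$, and a little cube. Evaluation at one point of each input is a weak equivalence from the space of operations to a configuration space. Hence all colors are equivalent, and $\calE$ is a model of $\bbE_m$. (To compare the two, adjoin the color $I^d$.) Since $U\perp U'$ implies $\pi U\cap\pi U'=\emptyset$, the inclusions $\pi U_i\subseteq\pi V$ define an operad morphism $\calO\to\calE$. Pullback along it is a symmetric monoidal functor
\begin{equation}\label{eq:pullback}
\Alg_{\bbE_m}(\calC)\longrightarrow\Alg_{\calO}(\calC),
\end{equation}
which regards an $\bbE_m$-algebra as a net with constant underlying diagram. We suppress it from the notation. Both categories are presentable, and tensor products and sifted colimits are computed on underlying objects.
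\sk

We write $T_m$ for the free $\bbE_m$-algebra functor. By \cite[Sec.\ 3.1.3]{HA}, the free $\calO$-algebra on a diagram $E:\KK\to\calC$ is given by the coends
\begin{equation}\label{eq:free}
\Free(E)(V)\simeq\coprod_{r\geq0}\big(\calO(-;V)\otimes_{\KK^r}E^{\boxtimes r}\big)_{h\Sigma_r}.
\end{equation}

\subsection{\label{subsec:free}Free nets and configuration spaces}
Let $\calS$ denote the $\infty$-category of spaces. For a compact double cone $K$, let $h_K:\KK\to\calS$ send $V$ to a point if $K\subseteq V$ and to $\emptyset$ otherwise. We call a diagram {\it elementary} if it has the form $E=\coprod_{\alpha\in\Lambda}h_{K_\alpha}\otimes E_\alpha$ with $E_\alpha\in\calC$. Our goal is a presentation of $\Free(E)\otimes T_m(X)$ by generators and relations, which we obtain in four steps. We fix the family $(K_\alpha)$ and an interior point $y_\alpha$ of each $\pi K_\alpha$.

\paragraph{Step 1}
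We first compute the coends in \eqref{eq:free}. Let $K_1,\dots,K_r\subseteq V$ be members of the family, with repetitions allowed. For $l\geq0$ consider the open subset
\begin{equation}
Y_l\subseteq(I^\nu)^r\times(V\times I^\nu)^l
\end{equation}
of those points $\big((\tau_a)_a,(x_i,\sigma_i)_i\big)$ with the following property: if $K_a$ is labeled by $\tau_a$ and $\{x_i\}$ by $\sigma_i$, then any two of these $r+l$ sets that carry the same label are spacelike separated. We claim that
\begin{equation}\label{eq:coend}
\calO(-;V)\otimes_{\KK^{r+l}}\big(h_{K_1}\boxtimes\dots\boxtimes h_{K_r}\boxtimes\pt^{\boxtimes l}\big)\simeq Y_l.
\end{equation}

The diagram $h_K$ is the filtered colimit of the corepresentables $\KK(U,-)$ with $U\supseteq K$. Since $\perp$ is an open condition, the first $r$ coends simply insert the $K_a$ in the definition of $\calO$. The remaining ones give the colimit of $\calO(K_1,\dots,K_r,W;V)$ over the opposite of the poset of tuples $W=(W_1,\dots,W_l)$ of double cones in $V$. Passing to the centers of the little cubes replaces this space by a weakly equivalent open set $L(W)\subseteq(I^\nu)^{r+l}$, in which two labels may coincide only if the regions are spacelike separated.

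By cofinality we may compute the colimit over the twisted arrow poset of pairs $W'\subseteq W$. We may also multiply each term by the contractible space $\prod_iW_i'$. The spaces $\prod_iW'_i\times L(W)$ are open subsets of $Y_l$. Given a point of $Y_l$, consider the tuples $W$ with $x_i\in W_i$ for all $i$ and $(\tau,\sigma)\in L(W)$. They form a cofiltered poset. The pairs whose open set contains the given point form its twisted arrow poset, which is therefore weakly contractible. The Seifert-van Kampen theorem \cite[Th.\ A.3.1]{HA} now gives \eqref{eq:coend}.

Let $\Conf_k$ be the ordered configuration space of $k$ points in $\bbR^d\times I^\nu$. By construction, the morphism $\calO\to\calE$ induces on \eqref{eq:coend} the map
\begin{equation}\label{eq:toConf}
Y_l\longrightarrow\Conf_{r+l},\qquad(\tau,x,\sigma)\longmapsto\big((y_a,\tau_a)_a,(\pi x_i,\sigma_i)_i\big).
\end{equation}

\paragraph{Step 2}
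We show that the following square, whose vertical maps forget the last $l$ points, is homotopy cartesian:
\begin{equation}\label{eq:cartesian}
\xymatrix{Y_l\ar[r]\ar[d]&\Conf_{r+l}\ar[d]\\ Y_0\ar[r]&\Conf_r}
\end{equation}
(For $r=0$ compare \cite{BCS}.) Let $Y'_l$ be the space of pairs consisting of $\tau\in Y_0$ and a configuration of $l$ points in
\begin{equation}
N_\tau\coloneqq(\pi V\times I^\nu)\setminus\bigcup_a\,(\pi K_a\times\{\tau_a\}).
\end{equation}
Splitting off the time coordinates of the $x_i$ exhibits $Y_l$ as an open subset of $Y'_l\times\bbR^l$. We claim that its fibers over $Y'_l$ are convex and non-empty.

For $e=(e^0,\pi e)\in\bbM$ set $f_e^\pm(\xi)\coloneqq e^0\pm|\xi-\pi e|$. Let $v^-,v^+$ be the past and future tips of $V$, and $k^-,k^+$ those of a compact double cone or a point $K$. Then
\begin{subequations}
\begin{align}
(s,\xi)\in V&\iff f^+_{v^-}(\xi)<s<f^-_{v^+}(\xi),\\
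(s,\xi)\perp K&\iff f^-_{k^+}(\xi)<s<f^+_{k^-}(\xi).
\end{align}
\end{subequations}
For fixed spatial coordinates these are linear inequalities in the time coordinates, so the fibers are convex. To find a point in a fiber, choose the $x_i$ one at a time, and write $\xi=\pi x_i\in\pi V$. The double cones and earlier points $K$ with label $\sigma_i$ lie in $V$, are mutually spacelike separated and satisfy $\xi\notin\pi K$. We must check that each lower bound on $s$ is smaller than each upper bound. An inequality $f^-_{k^+}(\xi)\geq f^+_{k'^-}(\xi)$ would give a point of $J^+(k'^-)\cap J^-(k^+)$ over $\xi$. For $K=K'$ this contradicts $\xi\notin\pi K$, and otherwise it contradicts $K\perp K'$. The remaining inequalities follow from $K\subseteq V$ and $\xi\in\pi V$. This proves the claim. A partition of unity now provides a section, so $Y_l\to Y'_l$ is a homotopy equivalence.

The sets $\pi K_a\times\{\tau_a\}$ are compact, convex and pairwise disjoint, and they move by translations as $\tau$ varies. By isotopy extension $Y'_l\to Y_0$ is a fiber bundle. Radial isotopies show that the inclusion of $N_\tau$ into $(\bbR^d\times I^\nu)\setminus\{(y_a,\tau_a)\}_a$ is an isotopy equivalence. It therefore induces an equivalence on configuration spaces, and these are the vertical homotopy fibers of \eqref{eq:cartesian}.

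\paragraph{Step 3}
We now take $\calC=\calS$. Set $h\coloneqq\coprod_\alpha h_{K_\alpha}$. The map $h\to\Lambda$ induces a morphism $\Free(h)\to T_m(\Lambda)$ of $\calO$-algebras, hence a functor
\begin{equation}
\Psi:\Alg_{\bbE_m}(\calS)_{/T_m(\Lambda)}\longrightarrow\Alg_\calO(\calS),\qquad B\longmapsto\Free(h)\times_{T_m(\Lambda)}B.
\end{equation}
It preserves sifted colimits because colimits of spaces are universal.

The part of $T_m(\Lambda)$ of arity $\leq1$ is the discrete space $\pt\sqcup\Lambda$. Let $S=S_0\sqcup\coprod_\alpha S_\alpha$ be a space over this part. The induced morphism $T_m(S)\to T_m(\Lambda)$ forgets the points labeled by $S_0$ and replaces labels in $S_\alpha$ by $\alpha$. The fiber product of diagrams $\Free(h)\times_{T_m(\Lambda)}S$ is $E(S)\coloneqq S_0\sqcup\coprod_\alpha h_{K_\alpha}\times S_\alpha$. This gives a natural morphism
\begin{equation}\label{eq:Psi-free}
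\Free(E(S))\longrightarrow\Psi(T_m(S)).
\end{equation}
It is an equivalence. Indeed, by \eqref{eq:free} and Step 1, its value on $V$ is obtained from the maps $Y_l\to Y_0\times_{\Conf_r}\Conf_{r+l}$ by taking products with the spaces of labels, coproducts and homotopy orbits. These maps are equivalences by Step 2.

Consider the pushout square \eqref{eq:Lurie} for the spaces $\Lambda$ and $\pt$. We regard it as a square over $T_m(\Lambda)$ by projecting its last corner $T_m(\Lambda)\times T_m(\pt)$ to the first factor. Its other corners $B_1\leftarrow B_0\to B_2$ are of the form $T_m(S)$ with $S$ as above. The pushout is the geometric realization of the coproducts $B_1\sqcup B_0^{\sqcup n}\sqcup B_2$. Since $E(-)$ preserves coproducts, \eqref{eq:Psi-free} shows that $\Psi$ preserves these coproducts, hence the pushout. The result is the square \eqref{eq:pushout} below for $E=h$ and $X=\pt$.

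\paragraph{Step 4}
Let $N$ be the free symmetric monoidal groupoid on the set $\Lambda\sqcup\{\ast\}$. The square of Step 3 lies over $N$, through the morphism $\Free(h)\times T_m(\pt)\to N$ that only remembers the labels. It is thus a pushout square of $\calO$-algebras in $\calS_{/N}$, equipped with the convolution product. The generators of its two left corners lie over the components $\{\alpha,\ast\}$ of $N$, which are contractible. Hence it has the form \eqref{eq:pushout} with $E_\alpha=\alpha$ and $X=\ast$.

Colimit preserving symmetric monoidal functors $\calS_{/N}\to\calC$ correspond, functorially, to families of objects $(E_\alpha)_\alpha,X$ of $\calC$. Such functors preserve free algebras and colimits of algebras. Applying them to our square, and to \eqref{eq:Psi-free} for $\Lambda=\emptyset$, we arrive at the following result.

\begin{propo}[Tensor products of free nets]\label{propo:pushout}
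For $X\in\calC$, regarded as a constant diagram, the canonical morphism $\Free(X)\to T_m(X)$ is an equivalence. For every elementary diagram $E$ there is a pushout square
\begin{equation}\label{eq:pushout}
\xymatrix{\Free(E\otimes X\otimes S^{m-1})\ar[r]\ar[d]&\Free(E)\sqcup T_m(X)\ar[d]\\ \Free(E\otimes X)\ar[r]&\Free(E)\otimes T_m(X)}
\end{equation}
in $\Alg_\calO(\calC)$, natural in $X$. Its left vertical morphism is induced by $S^{m-1}\to\pt$, and its right vertical morphism is the canonical one.
\end{propo}

\subsection{\label{subsec:existence}Existence of the center}
We first resolve continuous nets by free nets on elementary diagrams. Let $\calO'$ be defined like $\calO$, but with both open and compact double cones as colors. There are morphisms $i,j:\calO\to\calO'$ given by $i(U)=\overline U$ and $j(U)=U$. Taking interiors defines a common retraction $q$. Set $\rho\coloneqq j^\ast i_!$, where $i_!$ is the operadic left Kan extension. The category that indexes the colimit $(i_!\AAA)(V)$ is a filtered union, over $U\Subset V$, of subcategories with terminal object $\overline U$. Therefore
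\begin{equation}
(\rho\AAA)(V)\simeq\colim_{U\Subset V}\AAA(U).
\end{equation}
In particular $\rho$ preserves sifted colimits. The counit $i_!=i_!i^\ast q^\ast\to q^\ast$ gives a morphism $\rho\AAA\to\AAA$, which is an equivalence precisely when $\AAA$ is continuous. Moreover, $\rho$ sends $\Free(\coprod_U\KK(U,-)\otimes E_U)$ to $\Free(\coprod_Uh_{\overline U}\otimes E_U)$: in both cases \eqref{eq:free} retains exactly the summands with all $U_i\Subset V$. Now take the bar resolution of a continuous $\AAA$ associated with the monadic functor $\Alg_\calO(\calC)\to\prod_U\calC$ and apply $\rho$. We obtain
\begin{equation}\label{eq:resolution}
\AAA\simeq|\AAA_\bullet|,\qquad\AAA_n=\Free(E_n)\text{ with }E_n\text{ elementary}.
\end{equation}

We claim that, for $\AAA$ continuous, the functor
\begin{equation}\label{eq:tensor}
\AAA\otimes(-):\Alg_{\bbE_m}(\calC)\longrightarrow\Alg_\calO(\calC)_{\AAA/}
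\end{equation}
preserves colimits. It preserves the initial object and sifted colimits. Since every $\bbE_m$-algebra is a geometric realization of free ones, it remains to show that
\begin{equation}
(\AAA\otimes T_m(X))\sqcup_\AAA(\AAA\otimes T_m(X'))\longrightarrow\AAA\otimes T_m(X\sqcup X')
\end{equation}
is an equivalence. Both sides preserve sifted colimits in $\AAA$, so by \eqref{eq:resolution} we may assume $\AAA=\Free(E)$ with $E$ elementary. Proposition \ref{propo:pushout} then exhibits $\AAA\otimes T_m(X)$, naturally in $X$, as the pushout of
\begin{equation}
\AAA\sqcup\Free(E\otimes X)\longleftarrow\AAA\sqcup\Free(E\otimes X\otimes S^{m-1})\longrightarrow\AAA\sqcup\Free(X).
\end{equation}
Each of these terms preserves colimits as a functor from $\calC$ to algebras under $\AAA$. The claim follows.
\sk

By the adjoint functor theorem, \eqref{eq:tensor} has a right adjoint. It assigns to $f:\AAA\to\BBB$ an $\bbE_m$-algebra $\ZZZ(f)$, the {\it centralizer} of $f$, such that
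\begin{equation}\label{eq:centralizer}
\Map_{\bbE_m}(B,\ZZZ(f))\simeq\Map_{\AAA/}(\AAA\otimes B,\BBB).
\end{equation}
If $\AAA$ is the unit net, the first part of Proposition \ref{propo:pushout} shows that the centralizer is $\Gamma(\BBB)$. Hence $\Gamma(\BBB)$ is an $\bbE_m$-algebra, and restriction along $B\to\AAA\otimes B$ gives a morphism $\ZZZ(f)\to\Gamma(\BBB)$. Finally, Theorem \ref{th:Lurie}~(ii) applies to the centralizer $\ZZZ(\AAA)$ of the identity. We have proven our first main result.

\begin{theo}[Existence of the center]\label{th:center}
In Set-up \ref{setup}, let $\AAA\in\Alg_\calO(\calC)$ be continuous. Then every morphism out of $\AAA$ has a centralizer. The centralizer $\ZZZ(\AAA)$ of the identity is an $\bbE_{m+1}$-algebra that acts on $\AAA$. For every $\bbE_{m+1}$-algebra $R$, the space of $R$-module structures on $\AAA$ in $\Alg_\calO(\calC)$ is naturally equivalent to $\Map_{\bbE_{m+1}}(R,\ZZZ(\AAA))$. In particular, every continuous homotopy AQFT has a center, which is an $\bbE_{d+2}$-algebra.
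\end{theo}

Since $\KK$ is weakly contractible, $B\to\Gamma(B)$ is an equivalence for every $\bbE_m$-algebra $B$. Hence \eqref{eq:pullback} is fully faithful, and on $\bbE_m$-algebras our center is the usual one.

\begin{ex}[Derived superselection sectors]
Take $\nu=0$ and let $\calC$ consist of the small idempotent complete stable $\bbC$-linear $\infty$-categories. A continuous homotopy AQFT $\AAA$ defines a continuous $\calO$-algebra $U\mapsto\Perf(\AAA(U))$ of perfect modules. Applying $\Gamma$ gives the category of coherent net representations $\calL$ such that each $\calL_U$ is perfect and all morphisms $\AAA(V)\otimes_{\AAA(U)}\calL_U\to\calL_V$ are equivalences. For ordinary $\AAA$, those that are free of rank one are described by $1$-cocycles of invertible local observables, as in Roberts' approach to sectors. By the above, this category is $\bbE_d$-monoidal, and it receives an $\bbE_d$-monoidal functor from an $\bbE_{d+1}$-monoidal center. No vacuum representation or duality assumption is needed.
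\end{ex}

\subsection{\label{subsec:comparison}Comparison with net cohomology}
From now on $\nu=1$, so that $m=d+1$, and $\calC$ consists of complexes, possibly weight graded. Let $\AAA$ be ordinary and continuous, placed in weight $0$, and let $f:\AAA\to\BBB$ be any morphism. Since $\calO$ is homotopy discrete, the $E_n$ and $\AAA_n$ in \eqref{eq:resolution} are concentrated in degree $0$. Denoting by $f_n:\AAA_n\to\BBB$ the induced morphisms, \eqref{eq:centralizer} gives $\ZZZ(f)\simeq\operatorname{Tot}\ZZZ(f_\bullet)$. Write $[E_n,\BBB]$ for the derived mapping complex of diagrams. Mapping \eqref{eq:pushout} into $\BBB$ yields a pullback square
\begin{equation}\label{eq:Z-pullback}
\xymatrix{\ZZZ(f_n)\ar[r]\ar[d]&[E_n,\BBB]\ar[d]\\ \Gamma(\BBB)\ar[r]&[E_n,\BBB]^{S^{d}}}
\end{equation}
whose right vertical morphism is the diagonal. Its vertical fiber is therefore $[E_n,\BBB][-d-1]$. If $\BBB$ lies in degrees $\geq e$, then so does $[E_n,\BBB]$. Lower bounds on degrees are preserved by limits, which proves the next statement.

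\begin{propo}\label{propo:range}
Let $\AAA$ be ordinary and continuous, and let $f:\AAA\to\BBB$ be a morphism such that all $\BBB(U)$ lie in degrees $\geq e$. Then $H^i(\ZZZ(f))\to\bbH^i(\BBB)$ is bijective for $i<e+d$ and injective for $i=e+d$. In particular $\ZZZ(f)$ lies in degrees $\geq e$.
\end{propo}

This estimate is all we need in Section \ref{sec:gauge}. We can, however, identify the fiber. A {\it causal $\AAA$-bimodule} $\calM$ is the weight one part of a weight graded $\calO$-algebra $\AAA\oplus\calM$ concentrated in weights $0$ and $1$. In strict terms, it is a net of bimodules on which the left and right actions agree at spacelike separation. The complex $\Der(\AAA,\calM)$ of derived derivations classifies the sections of $\AAA\oplus\calM\to\AAA$. The {\it deformation complex} is $\Der(\AAA)\coloneqq\Der(\AAA,\AAA)$.

Let $x$ be a generator of degree $0$ and weight $1$. The weight one part of $\AAA\sqcup T_m(x)\to\AAA\otimes T_m(x)$ is a morphism of causal bimodules $\calN_\AAA\to\AAA$. For an ungraded $f:\AAA\to\BBB$ we claim that $\ZZZ(f)\to\Gamma(\BBB)$ is the induced morphism of mapping complexes of causal bimodules
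\begin{equation}\label{eq:Z-RHom}
\RHom_\AAA(\AAA,\BBB)\longrightarrow\RHom_\AAA(\calN_\AAA,\BBB).
\end{equation}
By \eqref{eq:centralizer}, the morphism \eqref{eq:Z-RHom} is the weight one part of the comparison morphism for $\AAA\to\AAA\oplus\BBB$. Let $t$ have weight $1$. The morphisms $\AAA\oplus\BBB\to\BBB[t]/t^2\leftarrow\BBB[t]$ are equivalences in weight one, so by \eqref{eq:Z-pullback} they induce equivalences on the weight one parts of the centralizers. The claim follows because $\BBB\mapsto\BBB[t]$ is right adjoint to summing over the weights.
\sk

Next we compute $\calN_{\AAA_n}$. Choose bases of the generators of $\AAA_n$. Then $\AAA_n(V)$ has a basis of words $a_1\cdots a_r$, modulo exchanging adjacent spacelike separated letters. By Steps 1 and 2 with $l=1$, each word contributes to $\calN_{\AAA_n}(V)$ the chains on $\bbR^{d+1}$ with $r$ punctures, one for each letter. Hence the fiber of $\calN_{\AAA_n}\to\AAA_n$ lies in degree $-d$. Its cohomology has a basis of words with one marked letter, represented by small spheres around the punctures.

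For $U\Subset V$, the morphism $h_{\overline U}\otimes\AAA_n(U)\to\AAA_n$ and the fundamental class of $Y_1\simeq S^d$ (with $r=1$) define a map $\AAA_n(U)\to H^{-d}(\calN_{\AAA_n}(V))$. By continuity these maps assemble to
\begin{equation}
\partial:\AAA_n\longrightarrow H^{-d}(\calN_{\AAA_n}).
\end{equation}
This definition does not refer to generators, so it is natural in $n$. By \eqref{eq:toConf}, $\partial(a_1\cdots a_r)$ is a sphere enclosing all $r$ punctures. It is homologous to the sum of the small spheres, the $i$-th of which is $a_1\cdots\partial a_i\cdots a_r$. Thus $\partial$ is a derivation. The free causal bimodule on $E_n$ also has a basis of words with one marked letter, so $\partial$ identifies $H^{-d}(\calN_{\AAA_n})$ with it. This means that $\partial$ is the universal derivation.

All objects involved here are concentrated in a single degree, so naturality in $n$ requires no higher coherences. It follows from \eqref{eq:Z-RHom} that the cone of $\ZZZ(f_n)\to\Gamma(\BBB)$ is $\Der(\AAA_n,\BBB)[-d]$, naturally in $n$. Taking $f$ to be the identity and totalizing gives the following result.

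\begin{theo}[Center, net cohomology and deformations]\label{th:triangle}
For every ordinary continuous AQFT $\AAA$ there is an exact triangle
\begin{equation}
\ZZZ(\AAA)\longrightarrow\Gamma(\AAA)\longrightarrow\Der(\AAA)[-d].
\end{equation}
The map $H^i(\ZZZ(\AAA))\to\bbH^i(\AAA)$ is bijective for $i<d$ and injective for $i=d$.
\end{theo}

\begin{rem}
By Example \ref{ex:forms}, conserved currents give classes in $\bbH^d(\AAA)$ and Lagrangian densities give classes in $\bbH^{d+1}(\AAA)$. The triangle maps these groups to the infinitesimal symmetries $H^0(\Der(\AAA))$ and to the first order deformations $H^1(\Der(\AAA))$, respectively. In this cohomological sense, $H^{d+1}(\ZZZ(\AAA))$ contains the obstruction for a symmetry to have a Noether current, and $H^{d+2}(\ZZZ(\AAA))$ contains the obstruction for a deformation to be Lagrangian.
\end{rem}

\section{\label{sec:gauge}Reconstruction of gauge theories}
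We now use the center to build gauge theories from their observables. Throughout this section $\AAA$ is an ordinary continuous AQFT and $Z\coloneqq\ZZZ(\AAA)$. By Proposition \ref{propo:range}, the $\bbE_{d+2}$-algebra $Z$ lies in degrees $\geq0$, and $H^i(Z)=\bbH^i(\AAA)$ for $i<d$.

\subsection{\label{subsec:DR}Field nets and the higher gauge group}
A {\it Hirsch extension} of a commutative differential graded algebra $R$ is an algebra $R\otimes\Sym(V')$, where $V'$ is concentrated in one positive degree and $\dd V'\subseteq R$. A {\it Sullivan algebra} $R=(\Sym(V),\dd)$ is obtained from $\bbC$ by a well-ordered sequence of Hirsch extensions \cite{Sul}. It is the Chevalley-Eilenberg algebra of a pronilpotent $L_\infty$-algebra $\frg$ in non-positive degrees, i.e.\ of a higher unipotent group. As usual, an action of $\frg$ on a homotopy AQFT $\FFF$ is encoded by its Chevalley-Eilenberg complex of derived invariants. This is an $R$-module $\FFF^\frg$ in homotopy AQFTs together with an equivalence $\bbC\otimes_R\FFF^\frg\simeq\FFF$.

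\begin{defi}
A {\it field net} for $\AAA$ with gauge algebra $\frg$ is a homotopy AQFT $\FFF$ with an action of $\frg$ and an equivalence $\FFF^\frg\simeq\AAA$.
\end{defi}

A field net is thus determined by an $R$-module structure on $\AAA$, via $\FFF=\bbC\otimes_R\AAA$. By Theorem \ref{th:center}, the space of field nets with gauge algebra $\frg$ is
\begin{equation}
\Map_{\bbE_{d+2}}(R,Z).
\end{equation}
The Koszul resolution $R\otimes\Sym(V[1])$ of $\bbC$ shows that $\FFF$ arises from $\AAA$ by adjoining one generator of degree $p$ for each generator of $R$ of degree $p+1$. These are charged fields for $p=0$ and ghosts for $p\geq1$.
\sk

Assume $\bbH^0(\AAA)=\bbC$ and fix $n\geq1$ with $2n\leq d$. Call a Sullivan algebra {\it admissible} if its generators have degrees $\leq n$. We construct a universal admissible one in three steps.

\paragraph{Step 1}
Let $R\to R'=R\otimes\Sym(V')$ be a Hirsch extension of admissible algebras. We claim that the fiber of
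\begin{equation}\label{eq:Hirsch}
\Map_{\bbE_{d+2}}(R',Z)\longrightarrow\Map_{\bbE_{d+2}}(R,Z)
\end{equation}
over $g$ is the space of null-homotopies of $g\,\dd:V'[-1]\to Z$, just as for commutative algebras. Let $R''$ be the pushout of $\bbC\leftarrow T_{d+2}(V'[-1])\to R$ in $\bbE_{d+2}$-algebras. The claim says that $R''\to R'$ induces an equivalence on spaces of morphisms to $Z$.

Assign positive weights recursively to a well-ordered basis of generators, so that the differential strictly lowers weight. This filters $R''\to R'$, and the associated graded morphism is
\begin{equation}
\Sym(V)\sqcup T_{d+2}(V')\longrightarrow\Sym(V\oplus V').
\end{equation}
By Proposition \ref{propo:cells} and \eqref{eq:QSym}, $R'$ is obtained from $R''$ by attaching cells that are summands of $\Sym^k((V\oplus V')[d+2])[-d-2]$ with $k\geq2$. These lie in degrees at most
\begin{equation}
kn-(k-1)(d+2)\leq2n-d-2\leq-2.
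\end{equation}
The claim follows from Remark \ref{rem:cells}.

\paragraph{Step 2}
We can now carry out Sullivan's construction of minimal models, even though $Z$ is not commutative. Suppose that $R$ is generated in degrees $\leq j$ and that the cone $C$ of $g:R\to Z$ lies in degrees $\geq j$, where $1\leq j\leq n$. Initially $R=\bbC$ and $j=1$. Take $V'\coloneqq H^j(C)$ in degree $j$, with differential $V'[-1]\to C[-1]\to R$. Its composite with $g$ has a canonical null-homotopy, so by Step 1 $g$ extends to $g':R'\to Z$. The quotient $R'/R$ lies in degrees $\geq j$, and $H^j(R'/R)\to H^j(C)$ is bijective. Hence the cone $C'$ of $g'$ lies in degrees $\geq j$ and $H^j(C)\to H^j(C')$ vanishes. After countably many repetitions the cone lies in degrees $\geq j+1$.

Proceeding up to $j=n$ produces an admissible algebra $R_\AAA$ and a morphism $u:R_\AAA\to Z$ whose cone lies in degrees $\geq n+1$. Thus $H^i(u)$ is bijective for $i\leq n$ and injective for $i=n+1$.

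\paragraph{Step 3}
If $V'$ is concentrated in a degree $\leq n$, the last property shows that $\Map(V'[-1],R_\AAA)\to\Map(V'[-1],Z)$ is an inclusion of path components. It therefore induces equivalences on spaces of null-homotopies. By Step 1 and transfinite induction over Hirsch extensions, composition with $u$ is an equivalence
\begin{equation}\label{eq:universal}
\Map_{\mathrm{Com}}(R,R_\AAA)\overset{\sim}{\longrightarrow}\Map_{\bbE_{d+2}}(R,Z)
\end{equation}
for every admissible $R$.
\sk

Finally, we compute the net cohomology of $\FFF_\AAA\coloneqq\bbC\otimes_{R_\AAA}\AAA$ when $\bbH^1(\AAA)=0$ and $\bbH^i(\AAA)$ is finite-dimensional for $i\leq n$. In this case Step 2 adds no generators of degree $1$, and it needs a single finite-dimensional extension in each higher degree. The Koszul resolution of $\bbC$ is then semi-free, with generators in degrees $\geq0$ and finitely many in each degree. Hence $\bbC\otimes_{R_\AAA}(-)$ preserves lower bounds on degrees. On modules with a common lower bound it agrees, in any bounded range of degrees, with tensoring by a finite semi-free module. It therefore commutes with limits of such modules, so that $\Gamma(\FFF_\AAA)\simeq\bbC\otimes_{R_\AAA}\Gamma(\AAA)$. Since $n+1\leq d$, the cone of $R_\AAA\to\Gamma(\AAA)$ lies in degrees $\geq n+1$. The same then holds for the cone of $\bbC\to\Gamma(\FFF_\AAA)$. We collect these conclusions.

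\begin{theo}[Reconstruction of the higher gauge group]\label{th:DR}
Let $\AAA$ be an ordinary continuous AQFT with $\bbH^0(\AAA)=\bbC$, and let $2\leq2n\leq d$. There exist a Sullivan algebra $R_\AAA$ generated in degrees $\leq n$, with associated $L_\infty$-algebra $\frg_\AAA$, and a field net $\FFF_\AAA$ with gauge algebra $\frg_\AAA$, such that:
\begin{enumerate}[label=(\roman*)]
\item For every Sullivan algebra $R$ generated in degrees $\leq n$, with associated $L_\infty$-algebra $\frg$, the space of field nets with gauge algebra $\frg$ is naturally equivalent to the space $\Map_{\mathrm{Com}}(R,R_\AAA)$ of morphisms $\frg_\AAA\to\frg$. The identity corresponds to $\FFF_\AAA$. This determines $(\frg_\AAA,\FFF_\AAA)$ up to equivalence.
\item $H^i(R_\AAA)\to\bbH^i(\AAA)$ is bijective for $i\leq n$ and injective for $i=n+1$.
\item If $\bbH^1(\AAA)=0$ and $\dim\bbH^i(\AAA)<\infty$ for $i\leq n$, then $\bbH^i(\FFF_\AAA)=0$ for $1\leq i\leq n$.
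\end{enumerate}
\end{theo}

Item (iii) is the analog of the absence of sectors for a complete field net. We shall see in Section \ref{subsec:Maxwell} that the bound $2n\leq d$ cannot be relaxed.

\subsection{\label{subsec:abelian}Classification of abelian gauge theories}
In the abelian case we can go one degree further, and we can dispense with any assumption of a symmetry. Fix $p\geq1$ with $2p+1\leq d$ and a vector space $W$. Set $S\coloneqq\Sym(W[-p])$.

\begin{defi}\label{def:gauge}
An {\it abelian $p$-form gauge theory} with observables $\AAA$ and ghosts $W$ is a homotopy AQFT $\FFF$ together with an isomorphism $H^\bullet(\FFF)\cong\AAA\otimes S$ of nets of graded algebras. Two such theories are {\it equivalent} if they are weakly equivalent compatibly with these isomorphisms.
\end{defi}

Such an $\FFF$ is continuous because its cohomology is. The smart truncations $\FFF_k\coloneqq\tau^{\leq kp}\FFF$ form a multiplicative filtration with $\FFF_0\simeq\AAA$, which gives a morphism $f:\AAA\to\FFF$. The diagram $\FFF_1$ is an extension of $(\AAA\otimes W)[-p]$ by $\AAA$. Restricting its connecting morphism to $1\otimes W$ defines the {\it flux}
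\begin{equation}
\kappa_\FFF:W\longrightarrow\bbH^{p+1}(\AAA).
\end{equation}
By construction its image vanishes in $\bbH^{p+1}(\FFF)$. Since $p+1<d$, the Browder bracket of the $\bbE_{d+2}$-algebra $Z$ defines a pairing
\begin{equation}\label{eq:bracket}
\{-,-\}:\bbH^{p+1}(\AAA)\otimes\bbH^{p+1}(\AAA)\longrightarrow\bbH^{2p+1-d}(\AAA).
\end{equation}
It vanishes unless $2p+1=d$. We call a linear map $\kappa:W\to\bbH^{p+1}(\AAA)$ {\it isotropic} if \eqref{eq:bracket} vanishes on its image. We show in three steps that the flux is a bijection from equivalence classes of theories to isotropic maps.

\paragraph{Step 1}
We prove that $\kappa_\FFF$ is isotropic. Regard $f$ as an object of the arrow category of $\calO$-algebras. By \eqref{eq:centralizer}, the centralizer of its identity exists and is
\begin{equation}
P\coloneqq Z\times_{\ZZZ(f)}\ZZZ(\FFF).
\end{equation}
By Theorem \ref{th:Lurie}~(ii), $P$ is an $\bbE_{d+2}$-algebra acting on $f$. It therefore acts on $\AAA$ and on $\FFF$, so both projections are morphisms of $\bbE_{d+2}$-algebras. Let $x,y\in H^{p+1}(Z)$ lie in the image of $\kappa_\FFF$. By Proposition \ref{propo:range} they vanish in $H^{p+1}(\ZZZ(f))=\bbH^{p+1}(\FFF)$. Hence they lift to classes of $P$ that vanish in $\ZZZ(\FFF)$. The bracket of the lifts vanishes in $\ZZZ(\FFF)$ too, so $\{x,y\}$ vanishes in $\ZZZ(f)$. But $\{x,y\}$ has degree $\leq0$, and in these degrees $Z\to\ZZZ(f)$ is bijective on cohomology, again by Proposition \ref{propo:range}. Thus $\{x,y\}=0$.

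\paragraph{Step 2}
Let $\kappa$ be isotropic and set $R\coloneqq\Sym(W[-p-1])$. By Proposition \ref{propo:cells} and \eqref{eq:QSym}, $R$ is obtained from $T_{d+2}(W[-p-1])$ by attaching cells of weight $k\geq2$ and degree $k(p+1)-(k-1)(d+2)$. This degree is $\leq-1$ for $k=2$ and $\leq-2$ for $k\geq3$. The cells of weight $2$ are attached along the fiber of
\begin{equation}
\big(C_\bullet(S^{d+1})\otimes W[-p-1]^{\otimes2}\big)_{\Sigma_2}\longrightarrow\Sym^2(W[-p-1]),
\end{equation}
that is, along the brackets of the generators. By Remark \ref{rem:cells}, $\kappa$ extends to a morphism $R\to Z$ of $\bbE_{d+2}$-algebras, uniquely up to homotopy.

Let $\FFF\coloneqq\bbC\otimes_R\AAA$ be the corresponding field net. Filter the Koszul resolution $R\otimes S$ by the polynomial degree in $S$. This makes $\FFF$ a filtered $\calO$-algebra with associated graded $\AAA\otimes S$. The $k$-th graded piece lies in degree $kp$, so this is the filtration by truncations and $H^\bullet(\FFF)\cong\AAA\otimes S$. The connecting morphism on $W$ is the composite $W[-p-1]\to R\to\AAA$, for a suitable choice of sign in the Koszul differential. Hence $\kappa_\FFF=\kappa$.

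\paragraph{Step 3}
Suppose $\kappa_\FFF=\kappa_{\FFF'}$. Consider the Rees algebras $\widehat\FFF\coloneqq\bigoplus_k\FFF_k$ and $\widehat\FFF'$. They are weight graded $\calO$-algebras under $\AAA$, linear over $\bbC[t]$, where $t$ has weight $1$ and acts by the inclusions. Modulo $t$ both are identified with $\BBB\coloneqq\AAA\otimes S$, with $W$ in weight $1$. We shall lift the identity of $\BBB$ to compatible morphisms
\begin{equation}
g_j:\widehat\FFF\longrightarrow\widehat\FFF'/t^j,\qquad j\geq1,
\end{equation}
of $\bbC[t]$-linear algebras under $\AAA$. Their limit $\widehat\FFF\to\widehat\FFF'$ is an equivalence by induction on the weight, and setting $t=1$ then gives the desired equivalence $\FFF\simeq\FFF'$.

Let $\epsilon$ have degree $-1$ and weight $j$. Model $\bbC[t]/t^j$ by $\bbC[t,\epsilon]$ with $\dd\epsilon=t^j$, and map it to $\bbC[\epsilon]$ by $t\mapsto0$. The pullback along $\bbC\to\bbC[\epsilon]$ is a model of $\bbC[t]/t^{j+1}$. Tensoring with $\widehat\FFF'$ over $\bbC[t]$ gives
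\begin{equation}
\widehat\FFF'/t^{j+1}\simeq\widehat\FFF'/t^j\times_{\BBB[\epsilon]}\BBB.
\end{equation}
The composite of $g_j$ with the morphism to $\BBB[\epsilon]$ corresponds, by reduction modulo $t$, to a morphism $o_j:\BBB\to\BBB[\epsilon]$ under $\AAA$. To lift $g_j$ it suffices to show that $o_j$ is homotopic under $\AAA$ to the inclusion.

By \eqref{eq:centralizer}, $o_j$ is a morphism of weight graded $\bbE_{d+1}$-algebras from $S$ to the centralizer of $\AAA\to\BBB[\epsilon]$. This centralizer lies in degrees $\geq-1$ by Proposition \ref{propo:range}. The $\bbE_{d+1}$-cells of $S$ of weight $k\geq2$ have degree
\begin{equation}
kp-(k-1)(d+1)\leq2p-d-1\leq-2.
\end{equation}
By Remark \ref{rem:cells}, the homotopy class of $o_j$ is determined by its restriction to $W[-p]$. Since $p\leq d-1$, Proposition \ref{propo:range} shows that it is determined by the underlying morphism of diagrams from $W[-p]$ to the weight one part of $\BBB[\epsilon]$. This part is $(\AAA\otimes W)[-p]$ for $j\geq2$ and $(\AAA\otimes W)[-p]\oplus\AAA[1]$ for $j=1$. The component in $(\AAA\otimes W)[-p]$ is $w\mapsto1\otimes w$, because $g_j$ lifts the identity. For $j=1$, the component in $\AAA[1]$ is the obstruction to identifying the extensions of $W[-p]$ by $\AAA$ induced from $\FFF_1$ and $\FFF_1'$. It equals $\pm(\kappa_\FFF-\kappa_{\FFF'})=0$. Hence all lifts exist, which completes the classification.

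\begin{theo}[Abelian gauge theories from their observables]\label{th:abelian}
Let $\AAA$ be an ordinary continuous AQFT, $W$ a vector space and $p\geq1$ with $2p+1\leq d$. The flux is a bijection from equivalence classes of abelian $p$-form gauge theories with observables $\AAA$ and ghosts $W$ to
\begin{enumerate}[label=(\roman*)]
\item all linear maps $W\to\bbH^{p+1}(\AAA)$, if $2p+1<d$,
\item the isotropic linear maps $W\to\bbH^{p+1}(\AAA)$, if $2p+1=d$.
\end{enumerate}
Every such theory is equivalent to a field net $\bbC\otimes_R\AAA$ with $R=\Sym(W[-p-1])$.
\end{theo}

\begin{rem}\label{rem:4d}
For $d=3$ and $p=1$ the pairing \eqref{eq:bracket} is antisymmetric. In four spacetime dimensions, every class in $\bbH^2(\AAA)$ is therefore the flux of exactly one gauge theory with a single ghost.
\end{rem}

\subsection{\label{subsec:Maxwell}The example of Maxwell \texorpdfstring{$p$}{p}-forms}
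Let $\FFF$ be the restriction to double cones of the net of Maxwell $p$-forms from \cite[Sec.\ 3.3]{AB}, with $p\geq1$ and $2p+1\leq d$. It is obtained by imposing canonical commutation relations (CCR) on the complex of linear observables
\begin{equation}
\calL=\Big(\Omega^0_{\mathrm c}\xrightarrow{-\dd}\cdots\xrightarrow{-\dd}\Omega^p_{\mathrm c}\xrightarrow{-\delta\dd}\Omega^p_{\mathrm c}\xrightarrow{-\delta}\cdots\xrightarrow{-\delta}\Omega^0_{\mathrm c}\Big),
\end{equation}
placed in degrees $-p-1,\dots,p$. By \cite[Sec.\ 3.2]{AB}, the cohomology of $\calL(U)$ for a double cone $U$ consists of the gauge invariant on-shell observables in degree $0$ and of a copy of $\bbR$ in degree $p$, given by integration. The latter pairs trivially with all classes, for degree reasons. CCR quantization preserves quasi-isomorphisms that respect the Poisson structures \cite[Prop.\ 5.3]{BBS}. Applying this to a choice of representing cocycles shows that the natural map
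\begin{equation}
\AAA\otimes\Sym(\bbC[-p])\longrightarrow H^\bullet(\FFF)
\end{equation}
is an isomorphism, where $\AAA$ is the CCR net of $H^0(\calL)$. Thus $\FFF$ is an abelian $p$-form gauge theory with $W=\bbC$.

To find its flux, resolve $\bbC[-p]$ by the complex $(\Omega^\bullet_{\mathrm c},-\delta)$, which agrees with $\calL$ in degrees $\geq0$. Up to sign, the connecting morphism is then $\delta:\Omega^{p+1}_{\mathrm c}\to H^0(\calL)$. This is the smeared field strength $F$. By Theorem \ref{th:abelian}, $\FFF$ is the unique abelian $p$-form gauge theory with observables $\AAA$ and this flux $\pm[F]$. It can therefore be recovered without knowing the action functional.
\sk

We conclude by showing that the bracket is non-trivial for $d=3$ and $p=1$. Both $F$ and $\ast F$ are closed $2$-form fields. Suppose that $\{[F],[\ast F]\}=0$. By Theorem \ref{th:abelian} and Remark \ref{rem:4d} there is a gauge theory $\FFF'$ with observables $\AAA$ in whose net cohomology both classes vanish.

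For a diagram $X$ on $\KK$ and an open set $O\subseteq\bbM$, let $X(\bbM,O)$ be the cone of $\hocolim_{U\subseteq O}X(U)\to X(\bbM)\coloneqq\colim_UX(U)$. For $X=\Omega^\bullet_{\mathrm c}$ it is quasi-isomorphic to $\Omega^\bullet_{\mathrm c}(\bbM)/\Omega^\bullet_{\mathrm c}(O)$, by \cite[Th.\ A.3.1]{HA} and Poincar\'e duality. A test form $\eta\in\Omega^2_{\mathrm c}(\bbM)$ with $\dd\eta$ supported in $O$ is a cocycle of this complex. Since $[F]$ vanishes in $\bbH^2(\FFF')$, the image of $F(\eta)$ in $H^0(\FFF'(\bbM,O))$ vanishes. Hence $F(\eta)$ is cohomologous in $\FFF'(\bbM)$ to a sum of elements localized in double cones inside $O$. The same holds for $\ast F$. It follows that $F(\eta)$ and $(\ast F)(\eta')$ commute in $\AAA(\bbM)$ whenever $\dd\eta$ and $\dd\eta'$ have spacelike separated supports.

This is false: the commutator of the magnetic and electric fluxes through two loops is a non-zero multiple of their linking number, see e.g.\ \cite{AC,BCRV}. Therefore
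\begin{equation}
\{[F],[\ast F]\}\neq0.
\end{equation}
In particular, the $\bbE_5$-center of four-dimensional Maxwell theory is not commutative, and no morphism to it from a commutative algebra is surjective on $H^2$. Here $\bbH^0(\AAA)=\bbC$, because its elements are central in each local algebra and the local CCR algebras have trivial center. This shows that Theorem \ref{th:DR} fails for $2n=d+1$.

\appendix

\section{\label{app}Tensor products, centers and cells of \texorpdfstring{$\bbE_m$}{Em}-algebras}
We use the following two results of Lurie. The second one incorporates Dunn additivity \cite[Th.\ 5.1.2.2]{HA}, which identifies associative algebras in $\Alg_{\bbE_m}(\calC)$ with $\bbE_{m+1}$-algebras.

\begin{theo}[{\cite[Th.\ 5.3.3.3 and Prop.\ 5.3.1.8]{HA}}]\label{th:Lurie}
Let $\calC$ be as in Set-up \ref{setup}.
\begin{enumerate}[label=(\roman*)]
\item For $X',X\in\calC$ there is a pushout square of $\bbE_m$-algebras
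\begin{equation}\label{eq:Lurie}
\xymatrix{T_m(X'\otimes X\otimes S^{m-1})\ar[r]\ar[d]&T_m(X')\sqcup T_m(X)\ar[d]\\ T_m(X'\otimes X)\ar[r]&T_m(X')\otimes T_m(X)}
\end{equation}
The top morphism is induced by the space $S^{m-1}$ of binary operations, the left one by $S^{m-1}\to\pt$, and the bottom one by the tensor product of the inclusions of generators.
\item Let $M$ be an object of an $\infty$-category that is left tensored over $\Alg_{\bbE_m}(\calC)$. Suppose that $B\mapsto\Map_{M/}(B\otimes M,M)$ is represented by $Z$. Then $Z$ is an $\bbE_{m+1}$-algebra acting on $M$, and the space of actions on $M$ of any $\bbE_{m+1}$-algebra $R$ is $\Map_{\bbE_{m+1}}(R,Z)$.
\end{enumerate}
\end{theo}

Now consider $\bbE_N$-algebras in complexes. The derived indecomposables $Q$ of augmented algebras preserve colimits and send $T_N(X)$ to $X$. The complex $\bbC\oplus Q(B)[N]$ is the $N$-fold bar construction of $B$ \cite{BM,Fra}. For a commutative algebra the bar construction is the suspension in augmented commutative algebras. Hence, naturally in $V$,
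\begin{equation}\label{eq:QSym}
Q(\Sym(V))\simeq\bigoplus_{k\geq1}\Sym^k(V[N])[-N].
\end{equation}

To {\it attach cells} $X$ to $B$ means to form a pushout of $\bbC\leftarrow T_N(X[-1])\to B$. We recall the standard construction of cell structures, cf.\ \cite{GKR}. Let $B\to B'$ be a morphism of non-negatively filtered algebras with $B_0=B'_0=\bbC$, and put $B^{(0)}\coloneqq B$. Suppose that $B^{(w-1)}\to B'$ is an equivalence in filtration $<w$, and let $X_w$ be its cone in filtration $w$. Attach the cells $X_w$ in filtration $w$ along $X_w[-1]\to B^{(w-1)}_w$. This yields a morphism $B^{(w)}\to B'$. On the associated graded algebra, the attachment changes nothing in weights $<w$ and takes the cone of the attaching map in weight $w$. Therefore $B^{(w)}\to B'$ is an equivalence in filtration $\leq w$. Since $Q$ preserves colimits, this step contributes exactly $X_w$, in weight $w$, to the relative indecomposables. We obtain the following statement.

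\begin{propo}\label{propo:cells}
In the above situation, $B'$ is obtained from $B$ by successively attaching cells $X_1,X_2,\dots$, where $X_w$ is the weight $w$ part of the cone of $Q(\operatorname{gr}B)\to Q(\operatorname{gr}B')$. The same holds for weight graded algebras.
\end{propo}

\begin{rem}\label{rem:cells}
If $B'$ is obtained from $B$ by attaching cells $X$, then $\Map(B',Z)\to\Map(B,Z)$ is a base change of $\pt\to\Map(X[-1],Z)$. Suppose that $Z$ lies in degrees $\geq e$. If $X$ lies in degrees $\leq e-2$, the last space is contractible and restriction is an equivalence. If $X$ lies in degrees $\leq e-1$, that space is discrete. Restriction is then the inclusion of those path components on which the attaching map vanishes in cohomology.
\end{rem}

\end{document}
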